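\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\Db}{\overline{\mathbb D}}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\V}{\mathcal V}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

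\title[Remark on the volume Schwarz lemma]{Remark on the volume Schwarz lemma: a proof without holomorphic frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of S.~Zhang's volume Schwarz lemma for extremal discs in
a compact K\"ahler manifold. Earlier arguments vary the extremal disc in a
holomorphic frame that is unitary on the boundary. They need a matrix
factorization theorem, and either a tubular neighbourhood theorem or Sobolev
regularity of the disc. We use none of these. The variations come from one
contraction in a Gaussian-weighted sup norm, the determinant bound from Hilbert
space duality, and boundary continuity from an explicit reparametrization.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n$, and a
\emph{disc} is a holomorphic map from the unit disc $\D$ to $X$.

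\subsection{Background}
Kobayashi's conjecture, which goes back to \cite{Kob,Lang}, predicts that $K_X$
is ample when $X$ is hyperbolic. Under the stronger hypothesis of negative
holomorphic sectional curvature, Wu--Yau and Tosatti--Yang \cite{WY,TY} deduced
ampleness from a lower bound for the volume forms of K\"ahler metrics with
$\Ric(\w)\ge-\w$. OpenAI \cite{OAI} obtained such a bound from hyperbolicity
alone, by computing the second variation of a functional at an extremal disc.
A related computation occurs in the construction of rational curves by
Du--Guo--Xie \cite{DGX}. The argument has since been reworked by Iwai \cite{Iwai}
and Li--Sun--Wang--Zhou \cite{LSWZ}, and extended beyond the K\"ahler case by
Qin--Tian \cite{QT}.

Zhang \cite{Zha} isolated its analytic content as a sharp inequality, which
assumes only that the discs through one point have bounded derivative there.
The theorems below are his. Our contribution is a simpler proof of the main one.

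\subsection{Volume Schwarz lemma}
For $x\in X$, the Kobayashi--Royden indicatrix is
\[
 \mathcal I_x=\bigl\{rf'(0):\ 0\le r<1,\ f\text{ a disc with }f(0)=x\bigr\}\subset T_{X,x}.
\]
The Riesz functional of a disc $f$ with respect to a smooth closed real
$(1,1)$-form $\eta$ is
\[
 R_\eta(f)=\frac1\pi\int_\D\log\abs z\,f^*\eta .
\]

\begin{mainthm}[Volume Schwarz lemma, \cite{Zha}]\label{thm:A}
Let $\w$ be a K\"ahler form on $X$, let $x$ be a point at which $\mathcal I_x$ is
bounded, and let $u\colon\overline{\mathcal I_x}\to\mathbb R$ be continuous. On
the set of discs with $f(0)=x$ consider
\[
 J(f)=u\bigl(f'(0)\bigr)+R_\w(f).
\]
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $J$ has a maximizer. Let $f_*$ be any maximizer and put $v=f_*'(0)$.
\item If $u$ is $C^1$ near $v$, then $f_*$ extends continuously to $\Db$.
\item If $u$ is $C^2$ near $v$ and $\ddb u(v)\ge0$, then
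\begin{equation}\label{eq:main}
 \w^n(x)\ge e^{-R_{\Ric(\w)}(f_*)}\,(\ddb u)^n(v).
\end{equation}
\end{enumerate}
\end{mainthm}

\medskip
\emph{Strategy of Theorem~\ref{thm:A}.} Part (a) is a standard compactness
argument. For (b), we compose $f_*$ with the inverse of $z\mapsto ze^{tp(z)}$,
where $\re p>0$ and $p(0)=1$. Differentiating at $t=0$ gives
\[
 \frac1\pi\int_\D\re p\ f_*^*\w\le du_v(v),
\]
and a Poisson kernel for $\re p$ yields
$\abs{f_*'(z)}^2=O\bigl((1-\abs z)^{-1}\bigr)$.

For (c), let $V$ be a holomorphic section of $f_*^*T_X$, continuous on $\Db$. We
deform $f_*$ in the direction $zV$ by solving a nonlinear $\bar\partial$-equation.
A Gaussian weight makes the norm of the Cauchy operator as small as we wish, so
the equation becomes a contraction on the whole disc. Maximality of $f_*$ then
gives
\begin{equation}\label{eq:levi}
 H\bigl(V(0)\bigr)\le\int_{\partial\D}\abs V^2\,d\sigma ,
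\end{equation}
where $H$ is the Levi form of $u$ at $v$. Earlier proofs construct the best
sections to insert in \eqref{eq:levi}. We dualize instead. The Riesz
representation theorem turns \eqref{eq:levi} into $n$ holomorphic covector
fields of boundary $L^2$ norm at most one. Jensen's inequality for their wedge
product is \eqref{eq:main}. Zeros of this product only improve the inequality,
so we never have to show that these fields form a frame.

\medskip
\emph{Comparison with earlier proofs.}
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item \emph{Boundary continuity.} The idea of comparing $f_*$ with a
reparametrization is taken from \cite{Zha}; \cite{OAI} uses dilations.
Zhang removes a cap from $\D$ and estimates the Riemann map of the remainder
through Carath\'eodory's theorem and a harmonic majorant. Our competitor, a
variation of Loewner type, is explicit and needs only Rouch\'e's theorem.

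\item \emph{Variations.} In \cite{Zha,LSWZ} they are supplied by
Forstneri\v c's theorem on neighbourhoods of graphs \cite[Theorem~1.2]{Fo}, and
in \cite{Iwai} by a Banach manifold of discs. In \cite{OAI} one proves Sobolev
regularity, trivializes $f_*^*T_X$ by the Oka--Grauert principle, and applies
the implicit function theorem to a nonlinear $\bar\partial$-equation (see also
\cite{Ros} for this type of argument). We also solve such an equation, but for a
merely continuous disc and with no holomorphic trivialization. Our kernel is the
weighted Cauchy kernel of Berndtsson--Andersson \cite{BA}. Forcing a contraction
by a weighted norm is Bielecki's device for ordinary differential equations
\cite{Bie}.

\item \emph{Second variation.} We use an integrated form of the commutation of
derivatives in \cite{DGX,OAI,Zha}. It requires no differentiability of $R_\w$
and no estimate for the $z$-derivatives of the deformed discs.

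\item \emph{The determinant.} The proofs in \cite{DGX,OAI,Zha,Iwai,LSWZ} use a
holomorphic frame that is unitary on the boundary, obtained by a matrix
factorization of Wiener--Masani type \cite{WM,HL}. In a frame, the passage from
\eqref{eq:levi} to \eqref{eq:main} is one half of the matrix Szeg\H o theorem of
those two papers. We prove it directly by the classical duality of Hardy spaces.
\end{enumerate}
Apart from basic analysis, the proof of Theorem~\ref{thm:A} uses only the four
textbook facts (F1)--(F4) of Section~\ref{sec:prelim}.

\subsection{Volume comparison}
A bounded pseudoconvex domain $\Omega\subset T_{X,x}$ has a unique complete
K\"ahler form $\beta_\Omega$ with $\Ric(\beta_\Omega)=-\beta_\Omega$
\cite{CY,MY}. Following \cite{Zha}, let $\mathcal S_x$ be the supremum of
$\beta_\Omega^n(0)$ over all such domains containing $\overline{\mathcal I_x}$,
with $\mathcal S_x=0$ if $\mathcal I_x$ is unbounded.

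\begin{mainthm}[\cite{Zha}]\label{thm:B}
Every K\"ahler form $\w$ on $X$ with $\Ric(\w)\ge-\w$ satisfies
$\w^n\ge\mathcal S$.
\end{mainthm}

\begin{mainthm}[\cite{Zha}]\label{thm:C}
If $K_X$ is nef and $\mathcal I_x$ is bounded for some $x\in X$, then $K_X$ is
big.
\end{mainthm}

Section~\ref{sec:volume} recalls Zhang's deduction of these two statements from
Theorem~\ref{thm:A}.

\section{Preliminaries on holomorphic discs}\label{sec:prelim}

\subsection*{Conventions}
Let $\D(a,r)=\{\abs{z-a}<r\}$ and $\D_r=\D(0,r)$. Let $\sigma$ be the
rotation-invariant probability measure on $\partial\D$, and let $\mean g_r$ be
the mean of $g$ on the circle $\partial\D_r$. For a disc $f$ put $f_r(z)=f(rz)$
and $\mu_f=\frac1\pi f^*\w$. Norms of vectors, covectors and their wedge
products are those of $\w$, normalized by $f^*\w=\abs{f'}^2\,i\,dz\wedge d\bar z$.
The quotient $(\ddb u)^n(v)/\w^n(x)$ is the determinant of the Levi form of $u$
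at $v$ in an orthonormal basis of $T_{X,x}$.

\subsection{The Riesz functional}
If $f^*\eta=\ddb g$ on $\D$, then Green's formula reads
\begin{equation}\label{eq:green}
 R_\eta(f_r)=\frac1\pi\int_{\D_r}\log\frac{\abs z}r\,f^*\eta=g(0)-\mean g_r
 \qquad(0<r<1).
\end{equation}
As $r\uparrow1$, $R_\w(f_r)$ decreases to $R_\w(f)\in[-\infty,0]$. If
$R_\w(f)$ is finite, then $R_\eta(f_r)\to R_\eta(f)$ for every $\eta$ by
dominated convergence.

\subsection{Compactness}
We need two facts about holomorphic curves in $(X,\w)$; see
\cite[Lemma~4.3.1 and Theorem~4.1.2]{MS}.
\begin{enumerate}
\item[(F1)] There are $c,\hbar>0$ such that every holomorphic
$f\colon\D(a,r)\to X$ with $\mu_f(\D(a,r))<\hbar$ satisfies
$\abs{f'(a)}^2\le cr^{-2}\mu_f(\D(a,r))$.
\item[(F2)] A holomorphic map of finite area from a punctured disc to $X$
extends holomorphically over the puncture.
\end{enumerate}

\subsection{Scalar function theory}
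The disc algebra consists of the functions continuous on $\Db$ and holomorphic
on $\D$. For the following see \cite[Theorems~18.18, 17.12 and~17.17]{Rud}.
\begin{enumerate}
\item[(F3)] Elements of the disc algebra with no common zero on $\Db$ generate
the unit ideal.
\item[(F4)] A function in $L^2(\sigma)$ whose negative Fourier coefficients
vanish is the boundary value of a function in the Hardy space $H^2$. If
$g\in H^p$ for some $p>0$, then
$\log\abs{g(0)}\le\int_{\partial\D}\log\abs g\,d\sigma$.
\end{enumerate}

\section{The extremal disc}

In this section we keep the hypotheses of Theorem~\ref{thm:A}.

\subsection{Existence}
The first proof is that of \cite{Zha}.

\begin{proposition}\label{prop:exist}
The functional $J$ has a maximizer $f$, and $R_\w(f)$ is finite for every
maximizer.
\end{proposition}

\begin{proof}
We have $u(0)\le\sup J\le\max u$. This gives the second assertion, and a
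maximizing sequence $(f_j)$ with $-R_\w(f_j)\le C$. Then
$\mu_{f_j}(\D_r)\le C/\log\frac1r$ for $0<r<1$. After passing to a subsequence,
$\mu_{f_j}$ converges weakly on $\D$ to a measure $\mu$ with the same bound.
The set $\Sigma=\{a:\mu(\{a\})\ge\hbar\}$ is therefore locally finite in $\D$
and does not contain $0$.

Each point outside $\Sigma$ is the centre of a closed disc of $\mu$-mass less
than $\hbar$, so (F1) bounds $\abs{f_j'}$ near that point, uniformly in $j$. A
further subsequence converges locally uniformly on $\D\setminus\Sigma$, with
derivatives, to a holomorphic map $f$. By Fatou's lemma,
$R_\w(f)\ge\limsup R_\w(f_j)$. In particular $f$ has finite area near each point
of $\Sigma$, and (F2) extends it to a disc. Since $f(0)=x$ and
$f_j'(0)\to f'(0)$, we get $J(f)\ge\sup J$.
\end{proof}

\subsection{Boundary continuity}

\begin{proposition}\label{prop:cont}
Let $f$ maximize $J$, let $u$ be $C^1$ near $v=f'(0)$, and put $M=du_v(v)$. Then
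\begin{equation}\label{eq:poisson}
 \int_\D\frac{1-\abs{az}^2}{\abs{1-\bar az}^2}\,d\mu_f(z)\le M\qquad(a\in\D),
\end{equation}
and $f$ extends continuously to $\Db$.
\end{proposition}

\begin{proof}
The integrand is $\re p$, where $p(z)=(1+\bar az)/(1-\bar az)$. For $t>0$, the
function $\psi(z)=ze^{tp(z)}$ has one simple zero in $\Db$, and $\abs\psi>1$ on
$\partial\D$. By Rouch\'e's theorem it maps $\{z\in\D:\abs{\psi(z)}<1\}$
biholomorphically onto $\D$. Let $\phi$ be the inverse. The disc $f\circ\phi$
has centre $x$ and derivative $e^{-t}v$ at $0$, and by a change of variables
\[
 R_\w(f\circ\phi)=\int_\D\min\{\log\abs z+t\re p,\ 0\}\,d\mu_f .
\]
Thus the inequality $J(f\circ\phi)\le J(f)$ says that
\[
 \int_\D\min\Bigl\{\re p,\ \frac1t\log\frac1{\abs z}\Bigr\}\,d\mu_f
 \le\frac{u(v)-u(e^{-t}v)}t .
\]
Letting $t\downarrow0$ gives \eqref{eq:poisson} by monotone convergence.

Put $d=1-\abs a$. On $\D(a,d)$ we have $1-\abs{az}^2\ge d$ and
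$\abs{1-\bar az}\le3d$, so \eqref{eq:poisson} gives $\mu_f(\D(a,d))\le9Md$. For
small $d$, (F1) yields $\abs{f'(a)}^2\le9cM/d$. Hence
$\abs{f'(z)}\le C(1-\abs z)^{-1/2}$ on $\D$. This bound is integrable along
radii, so the maps $f_r$ converge uniformly on $\Db$ as $r\uparrow1$.
\end{proof}

\section{Volume Schwarz lemma}

In this section $f\colon\Db\to X$ is continuous, holomorphic on $\D$, and
$f(0)=x$. Let $\V$ be the space of sections of $f^*T_X$ that are continuous on
$\Db$ and holomorphic on $\D$. It is a module over the disc algebra. Subscripts
$\bar z$, $w$, $y$ denote derivatives; for continuous functions,
$\partial/\partial\bar z$ is taken on $\D$ in the sense of distributions.

\subsection{Charts along the disc}
We centre a holomorphic chart at each $f(z)$, without asking for holomorphic
dependence on $z$.

\begin{lemma}\label{lem:chart}
There are a ball $\B=\{\abs w<\rho\}\subset\C^n$, a constant $L$, and continuous
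maps $G\colon\Db\times\B\to X$ and $Q\colon\Db\times\B\to\C^n$, holomorphic in
$w$ and smooth on $\D\times\B$, such that $G(z,0)=f(z)$, $Q(z,0)=0$, $G_w$ is
invertible, $\abs{Q_w}\le L$, and
\begin{equation}\label{eq:G}
 G_{\bar z}=-G_w\,Q\quad\text{on }\D\times\B
\end{equation}
in any holomorphic coordinates on $X$.
\end{lemma}

\begin{proof}
As $\Db$ is contractible, there is a continuous family of linear isomorphisms
$\tau(z)\colon T_{X,f(z)}\to\C^n$. For each $a\in\Db$ choose a holomorphic chart
whose differential at $f(a)$ is $\tau(a)$. By compactness we obtain finitely
many charts $\kappa_j$ and a smooth partition of unity $(\chi_j)$ on $\Db$ such
that, for $z\in\operatorname{supp}\chi_j$, the chart $\kappa_j$ is defined near
$f(z)$ and $\abs{(d\kappa_j)_{f(z)}\tau(z)^{-1}-I}\le\frac12$. For $y$ near
$f(z)$ put
\[
 \theta(z,y)=\sum_j\chi_j(z)\bigl(\kappa_j(y)-\kappa_j(f(z))\bigr).
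\]
This map is holomorphic in $y$ and vanishes at $y=f(z)$. At that point
$\abs{\theta_y\tau^{-1}-I}\le\frac12$, so $\theta_y$ is invertible. The inverse
function theorem with parameters gives $G$, on a ball independent of $z$, with
$\theta(z,G(z,w))=w$ and $G(z,0)=f(z)$. Since $f$ is holomorphic,
\[
 \theta_{\bar z}(z,y)=\sum_j(\chi_j)_{\bar z}(z)\bigl(\kappa_j(y)-\kappa_j(f(z))\bigr).
\]
No derivative of $f$ occurs, so $Q(z,w)=\theta_{\bar z}(z,G(z,w))$ is continuous
on $\Db\times\B$. It is holomorphic in $w$ and vanishes at $w=0$. After
shrinking $\B$, Cauchy's estimates bound $Q_w$. Differentiating
$\theta(z,G(z,w))=w$ in $\bar z$ gives \eqref{eq:G}.
\end{proof}

By \eqref{eq:G} and the chain rule, a continuous $w\colon\Db\to\B$ satisfies
\begin{equation}\label{eq:CR}
 w_{\bar z}=Q(z,w)\quad\Longrightarrow\quad G(z,w(z))\text{ is holomorphic on }\D
\end{equation}
(mollify $w$ to justify the chain rule). Put $e(z)=G_w(z,0)$ and
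$B(z)=Q_w(z,0)$. The columns $e_1,\dots,e_n$ of $e$ are a continuous basis of
$f^*T_X$ over $\Db$, smooth on $\D$. Differentiating \eqref{eq:G} in $w$ at
$w=0$ gives $e_{\bar z}=-eB$. Hence
\begin{equation}\label{eq:V}
 \V=\bigl\{es:\ s\in C(\Db,\C^n),\ s_{\bar z}=Bs\bigr\}.
\end{equation}

\subsection{Variations and the second variation}
For $N>0$ and a continuous scalar or vector function $h$ on $\Db$, put
\[
 \norm h=\max_{z\in\Db}e^{-N\abs z^2}\abs{h(z)},\qquad
 Ph(z)=\frac1{2\pi}\int_\D\frac{e^{2N\bar\zeta(z-\zeta)}}{z-\zeta}\,h(\zeta)\,i\,d\zeta\wedge d\bar\zeta .
\]
The exponential is holomorphic in $z$ and equals $1$ at $z=\zeta$. So, as for
the usual Cauchy transform, $Ph$ is continuous on $\Db$ and $(Ph)_{\bar z}=h$.
The identity
\begin{equation}\label{eq:gauss}
 2\re\bigl(\bar\zeta(z-\zeta)\bigr)=\abs z^2-\abs\zeta^2-\abs{z-\zeta}^2
\end{equation}
shows that
\[
 \norm P\le\frac1{2\pi}\int_\C\frac{e^{-N\abs\zeta^2}}{\abs\zeta}\,i\,d\zeta\wedge d\bar\zeta
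 =\sqrt{\frac\pi N}.
\]
We fix $N$ so large that $L\norm P\le\frac13$. In particular $s\mapsto P(Bs)$
has norm at most $\frac13$.

\begin{proposition}\label{prop:family}
\leavevmode
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item For each $V\in\V$ there are $\delta>0$ and a continuous map
$F\colon\Db\times\D_\delta\to X$, holomorphic on $\D\times\D_\delta$ and
holomorphic in $t$ for each $z\in\Db$, with
\[
 F(z,0)=f(z),\qquad F(0,t)=x,\qquad\partial_tF(z,0)=zV(z).
\]
\item Some finite sum $\nu$ of products $V_1\wedge\dots\wedge V_n$, with
$V_j\in\V$, has no zero on $\Db$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Write $V=es$. By \eqref{eq:V}, $h=s-P(Bs)$ is holomorphic on $\D$. To keep
the centre fixed we solve \eqref{eq:CR} with $w=zq$. The function
\[
 \widetilde Q(z,q)=\frac{Q(z,zq)}z=\int_0^1Q_w(z,rzq)\,q\,dr
\]
is continuous on $\Db\times\B$. It is holomorphic and $L$-Lipschitz in $q$, and
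equals $B(z)q+O(\abs q^2)$. Consequently, for $t$ in a small disc $\D_\delta$,
\[
 q\longmapsto th+P\widetilde Q(\cdot,q)
\]
maps the ball $\{\norm q\le\frac12\rho e^{-N}\}$ of $C(\Db,\C^n)$ into itself
and is a $\frac13$-contraction. Its fixed point $q(z,t)$ is the uniform limit of
the iterates of $0$. So it is continuous in $(z,t)$ and holomorphic in $t$, and
$q(z,0)=0$. The derivative $\dot q=\partial_tq(\cdot,0)$ solves
$\dot q=h+P(B\dot q)$. This equation has the unique solution $s$, so
$\dot q=s$.

Put $F(z,t)=G\bigl(z,zq(z,t)\bigr)$. Since $(zq)_{\bar z}=Q(z,zq)$, the map $F$
is holomorphic in $z$ by \eqref{eq:CR}. Being continuous and separately
holomorphic, it is holomorphic. The three identities follow from $G(z,0)=f(z)$,
$q(z,0)=0$ and $\dot q=s$.

(ii) Given $a\in\Db$ and $\xi\in\C^n$, put $h(z)=e^{2N\bar a(z-a)}\xi$ and solve
$s=h+P(Bs)$. Then $es\in\V$ and $\norm{s-h}\le\frac12\norm h$. By
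\eqref{eq:gauss}, $\norm h=e^{-N\abs a^2}\abs\xi$, whence
$\abs{s(a)-\xi}\le\frac12\abs\xi$. The linear map $\xi\mapsto s(a)$ is therefore
invertible, and $\V$ spans the fibre at $a$. So the products
$V_1\wedge\dots\wedge V_n$ have no common zero on $\Db$.

Since $e_{\bar z}=-eB$, the nowhere vanishing continuous section
\[
 \nu=\exp\bigl(P(\tr B)\bigr)\,e_1\wedge\dots\wedge e_n
\]
is holomorphic on $\D$. The quotients $(V_1\wedge\dots\wedge V_n)/\nu$ lie in
the disc algebra and have no common zero. By (F3), $\nu$ is a finite combination
of such products with coefficients in the disc algebra. Absorb each coefficient
into the first factor.
\end{proof}

\begin{proposition}\label{prop:levi}
Suppose that $f$ maximizes $J$ and that $u$ is $C^2$ near $v=f'(0)$. Put
$H(\xi)=\sum u_{j\bar k}(v)\,\xi_j\bar\xi_k$. Then \eqref{eq:levi} holds for
every $V\in\V$.
\end{proposition}

\begin{proof}
Take $F$ from Proposition~\ref{prop:family}(i), and write $F^*\w=\ddb\varphi$ on
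the bidisc $\D\times\D_\delta$. Since $F(0,\cdot)$ is constant,
$\varphi(0,\cdot)$ is harmonic. For $0<r<1$ and $0<\eps<\delta$ we claim that
\begin{equation}\label{eq:swap}
 \int_{\partial\D}R_\w\bigl(F(r\,\cdot,\eps\zeta)\bigr)\,d\sigma(\zeta)-R_\w(f_r)
 =\int_{\partial\D}R_\w\bigl(F(rz,\eps\,\cdot)\bigr)\,d\sigma(z).
\end{equation}
Indeed, by \eqref{eq:green} and the mean value property of $\varphi(0,\cdot)$,
each side equals
\[
 \int_{\partial\D}\varphi(rz,0)\,d\sigma(z)
 -\int_{\partial\D}\int_{\partial\D}\varphi(rz,\eps\zeta)\,d\sigma(z)\,d\sigma(\zeta).
\]
By Cauchy's formula, $\partial_tF$ is continuous on $\Db\times\D_\delta$. Hence
\[
 R_\w\bigl(F(z,\eps\,\cdot)\bigr)
 =\frac{\eps^2}\pi\int_\D\log\abs t\,\abs{(\partial_tF)(z,\eps t)}^2\,i\,dt\wedge d\bar t
\]
is continuous in $z\in\Db$ and equals $-\eps^2\abs{zV(z)}^2+o(\eps^2)$ uniformly
as $\eps\to0$. Let $r\uparrow1$ in \eqref{eq:swap}, using monotone convergence
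on the left. With $F_t=F(\cdot,t)$ and means taken in $t$, we obtain
\[
 \mean{R_\w(F_t)}_\eps=R_\w(f)-\eps^2\int_{\partial\D}\abs V^2\,d\sigma+o(\eps^2).
\]
The curve $t\mapsto F_t'(0)\in T_{X,x}$ is holomorphic, with value $v$ and
derivative $V(0)$ at $t=0$. So Taylor's formula gives
\[
 \mean{u(F_t'(0))}_\eps=u(v)+\eps^2H(V(0))+o(\eps^2).
\]
Add the last two formulas and use $J(F_t)\le J(f)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Parts (a) and (b) are Propositions~\ref{prop:exist} and~\ref{prop:cont}. Under
the hypotheses of (c), part (b) lets us apply this section to $f=f_*$. Since
$H\ge0$, we can write $H=\abs{\lambda_1}^2+\dots+\abs{\lambda_n}^2$ with
$\lambda_j\in T_{X,x}^*$. Then
\[
 \Lambda:=\frac{(\ddb u)^n(v)}{\w^n(x)}=\abs{\lambda_1\wedge\dots\wedge\lambda_n}^2,
\]
and we may assume $\Lambda>0$.

By Proposition~\ref{prop:levi}, $V\mapsto\lambda_j(V(0))$ is a functional of
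norm at most $1$ on the subspace $\V$ of $L^2(\partial\D,f^*T_X)$. The Riesz
representation theorem gives sections $k_j$ of $f^*T_X^*$ over $\partial\D$ with
\[
 \int_{\partial\D}\abs{k_j}^2\,d\sigma\le1,\qquad
 \int_{\partial\D}k_j(V)\,d\sigma=\lambda_j(V(0))\quad(V\in\V).
\]
Replacing $V$ by $z^mV$, $m\ge1$, shows that the negative Fourier coefficients
of $k_j(V)$ vanish. Thus $k_j(V)\in H^2$, with value $\lambda_j(V(0))$ at the
origin.

Take $\nu$ from Proposition~\ref{prop:family}(ii) and put
$g=(k_1\wedge\dots\wedge k_n)(\nu)$. This is a finite sum of determinants
$\det\bigl(k_j(V_l)\bigr)$ with entries in $H^2$. By H\"older's inequality
$g\in H^{2/n}$, and
\[
 \abs{g(0)}^2=\abs{(\lambda_1\wedge\dots\wedge\lambda_n)(\nu(0))}^2=\Lambda\,\abs{\nu(0)}^2 .
\]
On $\partial\D$, Hadamard's inequality and $\log s\le s-1$ give
\[
 \log\abs g^2\le\log\abs\nu^2+\sum_{j=1}^n\bigl(\abs{k_j}^2-1\bigr).
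\]
The last sum has nonpositive integral, so (F4) implies
\[
 \log\Lambda\le\int_{\partial\D}\log\abs\nu^2\,d\sigma-\log\abs{\nu(0)}^2 .
\]
Finally, $\log\abs\nu^2$ is continuous on $\Db$ and
$f^*\Ric(\w)=-\ddb\log\abs\nu^2$ on $\D$. By \eqref{eq:green} with
$r\uparrow1$, the right side equals $R_{\Ric(\w)}(f)$. This is \eqref{eq:main}.
\qed

\section{The volume inequalities}\label{sec:volume}

Both arguments in this section follow \cite{Zha}.

\subsection{Proof of Theorem~\ref{thm:B}}
Let $\Omega\supset\overline{\mathcal I_x}$ be a bounded pseudoconvex domain.
Write $\beta_\Omega^n=e^um$, with $m$ a constant volume form on $T_{X,x}$. The
Einstein equation says that $\ddb u=\beta_\Omega$. The hypothesis
$\Ric(\w)\ge-\w$ gives $-R_{\Ric(\w)}(f_*)\ge R_\w(f_*)$. So \eqref{eq:main} and
comparison with the constant disc yield
\[
 \w^n(x)\ge e^{R_\w(f_*)+u(v)}m=e^{J(f_*)}m\ge e^{u(0)}m=\beta_\Omega^n(0).
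\]
Take the supremum over $\Omega$. \qed

\subsection{Bigness}
\begin{proof}[Proof of Theorem~\ref{thm:C}]
Fix a K\"ahler form $\w_0$. For $0<t\le1$ the class $2\pi c_1(K_X)+t[\w_0]$ is
K\"ahler, so by \cite{Aubin,Yau} it contains a K\"ahler form $\w_t$ with
$\Ric(\w_t)=-\w_t+t\w_0$. Theorem~\ref{thm:B} gives
$\w_t^n(x)\ge\mathcal S_x>0$. On a small coordinate ball centred at $x$, write
$\w_0=\ddb\varphi_0$ with $\varphi_0$ bounded, and let $e^{\psi_t}$ be the
density of $\w_t^n$. Since $\Ric(\w_t)\le\w_0$, the function
$e^{\psi_t+\varphi_0}$ is plurisubharmonic. Its sub-mean value inequality at $x$
bounds $\int_X\w_t^n$ below by a positive constant independent of $t$. Hence
$\int_Xc_1(K_X)^n>0$. A nef line bundle with positive top self-intersection on
a compact K\"ahler manifold is big \cite{Dem,DP}.
\end{proof}

\end{document}
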